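\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\sk}{\mathcal{SK}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{A short proof of the bound on Seifert Klein bottles with a common boundary slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Valdez-S\'anchez says that a hyperbolic knot in $S^3$ spans at most six Seifert Klein bottles of any one slope, and describes how they meet. We give a shorter proof of the whole theorem. After one or two solid tori are removed, the surfaces become disjoint pairs of pants. At most three of these are mutually nonparallel, and each can be completed in at most two ways.
\end{abstract}

\subjclass{57K10; 57K30}
\keywords{Seifert Klein bottle, hyperbolic knot, pair of pants}
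\maketitle

\section{Introduction}

Spanning surfaces of small complexity for a hyperbolic knot are often limited in number, independently of the knot. For disjoint nonparallel Seifert tori, Tsutsumi \cite{Ts} obtained the bound seven and Valdez-S\'anchez \cite{V2} the optimal bound five. For once-punctured Klein bottles of a fixed slope, Valdez-S\'anchez \cite{V1} obtained the bound six, with no disjointness assumption. We reprove this last result, keeping its terminology.

Let $K\subset S^3$ be a knot with exterior $X$, and write $K(r)$ for its $r$-surgery. A \emph{Seifert Klein bottle} is a once-punctured Klein bottle $P$ bounded by $K$. Viewed in $X$, it has an integral boundary slope. Two such surfaces are \emph{equivalent} if they are ambient isotopic, and $\sk(K,r)$ is the set of classes of essential ones of slope $r$. A one-sided circle in $P$ is a \emph{center}, and a two-sided nonseparating circle is a \emph{meridian}. Let $H(P)$ be the closure of $X\setminus N(P)$. Then $P$ is \emph{unknotted} if $H(P)$ is a handlebody, and \emph{strongly knotted} if $H(P)$ is irreducible with incompressible boundary.

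Suppose $|\sk(K,r)|\ge2$. The family is \emph{meridional} if each pair of its members has representatives meeting transversely in a single circle that is a meridian of both. It is \emph{central} if each pair has representatives meeting transversely in one fixed two-component link, whose components are centers of both.

\begin{thm}[{\cite[Theorem 1.1]{V1}}]\label{main}
Suppose $K$ is hyperbolic and $\sk(K,r)\neq\emptyset$. Each member of $\sk(K,r)$ is unknotted or strongly knotted. Moreover:
\begin{enumerate}
\item[(a)] A family with at least two members is central or meridional. A central family has at most three members, and its link is unique up to isotopy in $X$. A meridional family has at most six.
\item[(b)] All members of a central family are strongly knotted. A family with an unknotted member has at most two members, and is meridional if it has two.
\item[(c)] If a member is not $\pi_1$-injective, then it is unknotted, $K$ has tunnel number one, and $K(r)$ has finite fundamental group and is Seifert fibered over $S^2$ with at most three singular fibers, of indices $2,2,n$.
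\item[(d)] If a member is unknotted and $\pi_1$-injective, then $K(r)$ is irreducible and toroidal.
\end{enumerate}
\end{thm}

The proof in \cite{V1} develops a theory of primitive and power circles, companion annuli and boundary compressions of pants. It then treats several graphs of intersection, and proves the bounds $2$, $3$ and $6$ by separate arguments. Two changes shorten this. First, we remove a solid torus large enough to absorb any companion annulus. All the surfaces can then be made disjoint at once, and the three bounds come from a single count, as $1\cdot2$, $3\cdot1$ and $3\cdot2$. Second, a parity property of rectangles disposes of all but two intersection patterns, and linking numbers deal with those.

Several ingredients come from \cite{V1}: the mod $2$ obstructions, the exclusion of annuli by Seifert fibered submanifolds, the comparison of two pants inside $H(P)$, and the use of the compressibility of closed surfaces in $S^3$. The short deduction of (c) and (d) is essentially the one given there. Cutting an exterior into a cycle of regions is familiar from \cite{Ts,V2}, and product disks are due to Gabai. No result of \cite{V1} is assumed.

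For one intersection pattern we could not confirm the argument of \cite{V1}. We show that this pattern forces a lens space surgery of slope $0$ or $\pm4$, which is known to be impossible. The quickest reference for this is \cite{KMOS}; the first remark in Section~\ref{triples} gives an alternative that avoids Floer homology.

Section~\ref{prelim} fixes notation and records the results we quote. Section~\ref{tubes} turns Klein bottles into disjoint pants. Section~\ref{triples} shows that the same solid tori serve for the whole family, and Section~\ref{count} counts the pants and proves Theorem~\ref{main}.

\section{Preliminaries}\label{prelim}

From now on $K$ is hyperbolic and all Seifert Klein bottles have slope $r$. Thus $X$ is irreducible and not Seifert fibered, and its incompressible tori are boundary parallel. No slope is a proper power in $\pi_1(X)$, because the peripheral subgroup is the centralizer of each of its nontrivial elements. Besides textbook $3$-manifold topology, we use three theorems.
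\begin{enumerate}
\item[(G)] $K(0)$ is irreducible \cite[Corollary 8.3]{G1}. Hence no $K(r)$ contains a nonseparating sphere.
\item[(L)] If $K(r)$ is orientation-preservingly diffeomorphic to $r$-surgery on the unknot, then $K$ is trivial \cite[Theorem 1.1]{KMOS}. We need only the consequence that $K(\pm4)$ is not a lens space. (The two oriented lens spaces of order $4$ are the $\pm4$-surgeries on the unknot, and the linking form tells them apart.)
\item[(H)] If $J$ is a circle in the boundary of a handlebody $Y$ and $\partial Y\setminus J$ is incompressible in $Y$, then adding a $2$-handle along $J$ gives an irreducible manifold with incompressible boundary \cite{J,CG}.
\end{enumerate}

Fix a Seifert Klein bottle $P$. Identify its interior with
\[
\bigl([0,1]\times\mathbb R/\Z\bigr)\big/\,(0,y)\sim(1,-y),
\]
punctured at $(0,0)$. Let $m$ be the circle $x=1/2$. Choose an increasing sequence $(y_k)_{k\in\Z}$ in $(0,1)$, and let $c_k$ be the segment from $(0,y_k)$ to $(1,k-y_k)$. Up to isotopy, the nontrivial circles in $P$ are $\partial P$, the meridian $m$, the centers $c_k$, and the boundaries of the M\"obius bands around the $c_k$. Two centers can be made disjoint exactly when their indices are consecutive, and the Dehn twist along $m$ shifts the indices by one. See \cite[Section 5]{PP}. From the model we read off:
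\begin{enumerate}
\item[$(*)$] $m$ crosses each center once. For $k\ge2$, the circle $c_k$ crosses $c_0,c_1,c_0,\dots,c_1,c_0$ in this order, with $k-1$ crossings on $c_0$ and $k-2$ on $c_1$. Its only arc from $c_0$ to $c_0$ goes around the puncture, so there are no bigons.
\end{enumerate}

A \emph{splitting} $\Gamma$ of $P$ is a meridian or a pair of disjoint centers; in the second case we call it \emph{central}. Cutting $P$ along $\Gamma$ gives a pair of pants. Any family of disjoint nontrivial circles lies in a regular neighborhood of $\Gamma\cup\partial P$ for some $\Gamma$.

Write $\lk\gamma$ for the linking number of a loop $\gamma$ with $K$. A loop crosses $P$ an odd number of times exactly when $\lk\gamma$ is odd. In particular, a circle in $P$ is a center exactly when its linking number is odd.

Put $H=H(P)$. It is irreducible, since its complement in $S^3$ is connected. Its boundary consists of an annulus in $\partial X$, with core $K'$, and a twice-punctured torus $T$ that double covers $P$. The preimage in $T$ of a splitting $\Gamma$ is a pair of circles $\alpha_1,\alpha_2$, and $K'\cup\alpha_1\cup\alpha_2$ cuts $\partial H$ into two pants. We write $l_k$ for the preimage of $c_k$.

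\begin{lem}\label{basic}
\begin{enumerate}
\item[(a)] Every nontrivial circle in $P$ is nontrivial in $\pi_1(X)$.
\item[(b)] In $H_1(H;\Z/2)$ we have $\alpha_1+\alpha_2=K'\ne0$. If $\Gamma$ is central, then also $\alpha_1,\alpha_2\neq0$.
\item[(c)] No annulus in $H$ joins two of the circles $K',\alpha_1,\alpha_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Centers and their squares have nonzero linking number. The circle $\partial P$ is nontrivial, and it is a product of two conjugates of $m^{\pm1}$, so $m$ is nontrivial too.

(b) The three circles bound a pair of pants in $\partial H$. The circle $K'$ links every center an odd number of times. The circle $l_k$ bounds a M\"obius band in $N(P)$ that is transverse to $P$ along $c_k$, so it links $c_k$ an odd number of times.

(c) By (b), such an annulus joins $K'$ to a lift of $m$. In $K(r)$ it caps off to a disk that compresses the closed Klein bottle $\widehat P$ along $m$. The result is a sphere in the nonzero mod $2$ class of $\widehat P$, contrary to (G).
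\end{proof}

\begin{lem}\label{torus}
Let $U\subset X$ be a compact submanifold bounded by a torus and containing a loop that is nontrivial in $X$. If $U$ misses $P$ or is Seifert fibered, then $U$ is a solid torus. If moreover a circle on $\partial U$ is isotopic to $K'$, it is a longitude of $U$.
\end{lem}

\begin{proof}
If $\partial U$ were boundary parallel, $U$ would be a copy of $X$ containing a meridian of $K$, which either hypothesis forbids. So $\partial U$ compresses in $X$. As $U$ does not lie in a ball, it is a solid torus. The last claim holds because $K'$ is nontrivial and not a proper power.
\end{proof}

\begin{lem}\label{dich}
$P$ is unknotted or strongly knotted.
\end{lem}

\begin{proof}
A torus in $H$ misses $P$, so it is not boundary parallel and compresses in $X$. By Lemma~\ref{basic}(a) the compressing disk can be chosen disjoint from $P$. Thus $H$ contains no incompressible torus. If $\partial H$ compresses, cutting along the disk leaves one or two submanifolds of $S^3$ bounded by tori. Neither can be a nontrivial knot exterior, so they are solid tori and $H$ is a handlebody.
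\end{proof}

\section{Tubes, pants, and product disks}\label{tubes}

Fix a splitting $\Gamma$ of $P$. If $\Gamma$ is central, a \emph{tube} $N$ is a regular neighborhood of $\Gamma$ meeting $P$ in two M\"obius bands. If $\Gamma=m$, a tube is any solid torus in the interior of $X$ that meets $P$ in a properly embedded annulus with core $m$. A tube is \emph{full} if the circles $P\cap\partial N$ wind at least twice around each component of $N$, or if no tube for $\Gamma$ has this property. Full tubes exist, and every tube for a central splitting is full.

Let $C$ be a thin collar of $\partial X$, let $E$ be the closure of $X\setminus(N\cup C)$, and let $F$ be the pair of pants $P\cap E$. Cut $E$ along $F$ to obtain $M$. Then $\partial M$ consists of two copies of $F$ and three annuli, the \emph{sutures}. We recover $H$ from $M$ by attaching a solid torus along each suture. When $N$ is a regular neighborhood of $\Gamma$ these solid tori are collars, and we identify $M$ with $H$. We name the sutures $K',\alpha_1,\alpha_2$, and shrink them to circles when convenient.

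\begin{lem}\label{annuli}
Let $A\subset M$ be a properly embedded annulus whose ends are essential circles in the sutures. Then both ends lie in one suture. If that suture is $K'$, or if $N$ is full, then $A$ is parallel into it.
\end{lem}

\begin{proof}
The first claim is Lemma~\ref{basic}(c). So $\partial A$ bounds an annulus $B$ in a suture, and $A\cup B$ bounds a submanifold $U\subset M$. By Lemma~\ref{torus}, $U$ is a solid torus. We must show that $B$ winds once around $U$, and for the suture $K'$ this is part of the same lemma.

Suppose that $B$ lies on a component $N_0$ of $N$ and winds at least twice around $U$. Then $N_0\cup U$ is Seifert fibered over a disk, so by Lemma~\ref{torus} it is a solid torus and has only one singular fiber. Thus $B$ winds once around $N_0$ and at least twice around $N_0\cup U$. Hence $\Gamma=m$, and the tube $N_0\cup U$ shows that $N$ is not full.
\end{proof}

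A \emph{spanning pants} is a pair of pants properly embedded in $M$ with one essential boundary circle in each suture. It is incompressible, and it separates the two copies of $F$. A \emph{block} is the part of $M$ between two disjoint spanning pants, where the copies of $F$ are allowed. It inherits three sutures, and is a \emph{product} if it is $(\text{pants})\times I$ with vertical sutures.

A \emph{product disk} in a block is a disk that crosses the sutures exactly twice and meets at least one of the two pants in an essential arc. The other arc is then essential as well; otherwise the boundary of the disk would be isotopic to a suture, contrary to Lemma~\ref{basic}(a).

\begin{lem}\label{product}
Let $D$ be a product disk in a block $V$. If $N$ is full, or if $D$ crosses both $\alpha_1$ and $\alpha_2$, then $V$ is a product.
\end{lem}

\begin{proof}
Let $Z$ be a regular neighborhood in $V$ of $D$ and the sutures it crosses. Then $Z$ is a product. Its frontier consists of one or two annuli whose ends are parallel, in the two pants, to sutures that $D$ misses. Extend these annuli along the pants to the sutures and apply Lemma~\ref{annuli}. Each component of the closure of $V\setminus Z$ is then $(\text{annulus})\times I$, and the product structure of $Z$ extends over it.
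\end{proof}

A Seifert Klein bottle $Q$ \emph{respects} $\Gamma$ if it can be isotoped so that $P\cap Q$ lies in a regular neighborhood of $\Gamma\cup\partial P$ in $P$. Every $Q$ respects some splitting. Indeed, we may make $\partial Q$ disjoint from $\partial P$, and by Lemma~\ref{basic}(a) we may remove all trivial circles of $P\cap Q$.

\begin{lem}\label{position}
Let $N$ be full, and let $Q_1,\dots,Q_n$ respect $\Gamma$. They can be isotoped so that the surfaces $Q_i\cap E$ are disjoint spanning pants in $M$. In this position:
\begin{enumerate}
\item[(a)] Among those of $P,Q_1,\dots,Q_n$ whose pants lie in a given parallelism class in $E$, there is only one equivalence class if $\Gamma$ is central, and there are at most two if $\Gamma=m$.
\item[(b)] Any two of $P,Q_1,\dots,Q_n$ can be isotoped within $N\cup C$ to meet transversely in $\Gamma$, as centers of both, if $\Gamma$ is central, and in a single common meridian if $\Gamma=m$.
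\end{enumerate}
\end{lem}

\begin{proof}
Each $Q=Q_i$ can be isotoped off $F$. Subject to this, minimize $|Q\cap\partial E|$. By Lemma~\ref{basic}(a) and an innermost disk argument, all circles of $Q\cap\partial E$ are nontrivial in $Q$ and in the sutures. The components of $Q\cap M$ are orientable, since loops that miss $P$ have even linking number. So they are annuli and at most one pair of pants. An annulus could be pushed out of $E$ by Lemma~\ref{annuli}, so there are none. A spanning arc of a suture closes up to a loop crossing $P$ once, so it crosses $Q$ an odd number of times. Hence $Q\cap M$ is a spanning pants $G_i$.

Suppose $G_1,\dots,G_{i-1}$ are disjoint. Isotope $G_i$ in $M$ to meet their union minimally, with disjoint boundaries. Every circle of intersection is then boundary parallel in both pants that contain it. If there is one, choose a circle $\gamma\subset G_i\cap G_j$ that is outermost in $G_i$. It cuts off annuli $A\subset G_i$ and $A'\subset G_j$. By Lemma~\ref{annuli}, $A\cup A'$ is parallel into a suture across a solid torus $U$. The rest of $G_1\cup\dots\cup G_{i-1}$ lies outside $U$, since each of its components misses $A\cup A'$ and reaches another suture. Pushing $G_i\cap U$ across $A'$ removes $\gamma$, a contradiction. So the $G_i$ can be made disjoint.

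The remainder of $Q$ consists of annuli and M\"obius bands. Thus $Q\cap C$ is an annulus joining the two sides of $C$. It is unique up to an isotopy that may move $\partial Q$, and we make these annuli disjoint.

If $\Gamma$ is central, $Q$ meets each component of $N$ in a M\"obius band. Such a band is isotopic, relative to its boundary, to a standard one through the core. Two standard bands meet exactly in the core. This gives (a) and (b).

If $\Gamma=m$, then $Q\cap N$ is an annulus, because two disjoint M\"obius bands would join along $\partial N$ to form a Klein bottle in $S^3$. Its core is a meridian of $Q$. It is incompressible, hence parallel to one of the two annuli into which its boundary cuts $\partial N$. This gives (a). Pushing two such annuli close to $\partial N$, we make them meet in at most two circles, each a meridian of both surfaces. A center of one surface crosses the other an odd number of times, so there is exactly one circle.
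\end{proof}

\section{Triples of Seifert Klein bottles}\label{triples}

Let $Q$ respect $\Gamma$. By Lemma~\ref{position}(b) we may assume that $Q\cap P=\Gamma$, that $Q\cap N(P)$ is the union of the $I$-fibers over $\Gamma$, and that $Q_0=Q\cap H$ is a spanning pants. If one of the two blocks that $Q_0$ cuts from $H$ is a product, then $Q$ is isotopic to the union of those fibers and one of the two pants in $\partial H$. Shrinking the fibers isotopes this surface to $P$. Therefore:
\begin{enumerate}
\item[$(**)$] If $Q$ is not equivalent to $P$, neither block cut off by $Q_0$ is a product.
\end{enumerate}

\begin{lem}\label{unique}
Suppose that neither $Q$ nor $R$ is equivalent to $P$, and that they respect $\Gamma$ and $\Gamma'$ respectively. Then $\Gamma$ and $\Gamma'$ are isotopic in $P$.
\end{lem}

\begin{proof}
Suppose not. After exchanging $Q$ and $R$ and reindexing if necessary, $\Gamma'=c_0\cup c_1$, and $\Gamma$ is $m$ or $c_k\cup c_{k+1}$ with $k\ge1$. Place $Q$ and $R$ as above, with pants $Q_0,R_0\subset H$. Push apart their copies of $K'$, and of $l_1$ if $k=1$. Make $Q_0$ and $R_0$ transverse and remove trivial circles of intersection.

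Call an essential arc in a pair of pants a \emph{seam} if it joins different boundary circles, and a \emph{loop} otherwise. By $(*)$, the circles $\partial Q_0$ and $\partial R_0$ cut each other into essential arcs in the pants of $\partial H$.

Every arc of $Q_0\cap R_0$ is essential in $Q_0$. Otherwise an outermost one cuts off a product disk for a block of $R_0$, contrary to Lemma~\ref{product} and $(**)$. If $\Gamma$ is central, the arcs are essential in $R_0$ by symmetry. If $\Gamma=m$, each lift of $m$ carries two endpoints, so the arcs are two seams of $Q_0$. An arc inessential in $R_0$ would then give a product disk crossing both lifts of $m$, and the same contradiction.

So all arcs are essential in both pants, and none ends on $K'$. In each pants they consist of parallel seams and of parallel loops based at a single boundary circle. The numbers of seams and loops are thus determined by the numbers of endpoints.

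The arcs cut $Q_0$ into \emph{faces}. A disk face $D$ is properly embedded in one of the two blocks $V$ of $R_0$. Its corners lie on $l_0\cup l_1$, and each of its sides is a seam or a loop in one of the two pants of $\partial V$. In what follows, the sides of a face are always classified in this way.

\smallskip
\noindent\textbf{Claim.} \emph{At least two sides of every rectangular face are loops.}

The number of seams among the sides is even, so suppose all four are seams. Then $\partial D$ crosses $l_0$ twice in the same direction. Hence it is nonseparating, and nonzero in $H_1(\partial V;\Z/2)$. It meets both $l_0$ and $l_1$ evenly, so its class lies in the Lagrangian subspace that they span. By Lemma~\ref{basic}(b), this subspace injects into $H_1(H;\Z/2)$. This is absurd, since $\partial D$ bounds $D$.

\smallskip
\noindent\textbf{Case 1.} $\Gamma=m$.

Each of $l_0,l_1$ carries two endpoints, so both arcs are seams of $R_0$. The lifts of $m$ are also cut into seams. The rectangle between the two arcs in $Q_0$ contradicts the Claim.

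\smallskip
\noindent\textbf{Case 2.} $k=1$.

There is a single arc $a$, which is a loop at $l_2$ in $Q_0$ and a loop at $l_0$ in $R_0$. Together with half of $l_2$ it forms a circle $\delta$ that is parallel to $K'$ in $Q_0$. Now $\delta$ lies on the boundary of a block $V$ of $R_0$, and consists of one loop at $l_0$ in each pants of $\partial V$. So it divides the four-holed sphere $\partial V\setminus(K'\cup l_1)$ into two parts with two holes each. Its mod $2$ class is therefore $0$ or $K'+l_1$. In $H_1(H;\Z/2)$ this gives $K'=0$ or $l_1=0$, contrary to Lemma~\ref{basic}(b).

\smallskip
\noindent\textbf{Case 3.} $k\ge2$.

By $(*)$, each of $l_0,l_{k+1}$ carries $4k-2$ endpoints, and each of $l_1,l_k$ carries $4k-6$. Thus each of $Q_0,R_0$ contains $4k-6$ seams and two loops, the loops being based at $l_{k+1}$ and $l_0$ respectively. In particular $Q_0$ has $4k-6$ rectangular faces.

Among all sides of all faces, exactly eight are loops. Four come from the two loops of $R_0$, and by $(*)$ two lie on each of $l_k$ and $l_{k+1}$. The Claim gives $2(4k-6)\le8$, so $k=2$.

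Let $s,s'$ be the seams of $Q_0$, and let $a$ and $b$ be its loops, with $a$ nearer to $K'$. Around $l_3$ their ends occur in the cyclic order
\[
a,\ b,\ s,\ s',\ b,\ a.
\]
Opposite points in this list lie over the same point of $c_3$. By $(*)$, one opposite pair lies on $l_1$, and all other endpoints on $l_2\cup l_3$ lie on $l_0$. The ends of $b$ are opposite, and $R_0$ has no loop at $l_1$, so they lie on $l_0$. Hence exactly one end of $s\cup s'$ lies on $l_1$.

Consider the rectangle between $s$ and $s'$, and the hexagon bounded in part by $b,s,s'$. They are adjacent along $s$, so they lie in different blocks of $R_0$. Each misses $K'$ and crosses $l_1$ exactly once.

Cut either block along its disk. By Lemma~\ref{torus}, the result is a solid torus with longitude $K'$. So adding a $2$-handle to the block along $K'$ gives a solid torus whose meridian disk is the given face, and for which $l_1$ is a longitude. This solid torus is a product between the two annuli obtained by capping off the pants. It follows that the exterior of $c_0\cup c_1$ in $K(r)$ is $T^2\times I$. Thus $K(r)$ has a genus one Heegaard splitting with core $c_1$. In particular $c_1$ generates $H_1(K(r))=\Z/r$, so $\lk c_1$ is prime to $r$.

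It remains to find $r$. The ends of $b$ lie over one point of $c_0\cap c_3$. So $b$ and the $I$-fiber over that point form a circle $c\subset Q\cap R$. It crosses $P$ once, so it is a center of both $Q$ and $R$. It misses $c_2\subset Q$ and $c_1\subset R$. Hence any two of $c,c_1,c_2$ are disjoint centers of one of $P,Q,R$.

For disjoint centers $\gamma,\gamma'$ of a Seifert Klein bottle, the complementary pants shows that $r=\pm2\lk\gamma\pm2\lk\gamma'$. Let $u\le v\le w$ be the odd numbers $|\lk c|,|\lk c_1|,|\lk c_2|$, and put $\rho=|r|/2$. Any two of them have sum or difference $\rho$. Therefore
\[
u=|w-\rho|=v,\qquad\text{and so}\qquad \rho=0\ \text{ or }\ \rho=2u.
\]
If $\rho=0$, then $K(r)=S^1\times S^2$, contrary to (G). If $\rho=2u$, then $w$ is $u$ or $3u$. So $u$ divides both $\lk c_1$ and $r$, whence $u=1$ and $r=\pm4$. Then $K(\pm4)$ is a lens space, contrary to (L).
\end{proof}

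\begin{rem}
The appeal to (L) can be replaced as follows. Since $u=v=1$, after exchanging $Q$ and $R$ we may assume $|\lk c_1|=1$. In each block of $R_0$, a $2$-handle along $l_1$ cancels the disk found above and leaves a solid torus with longitude $K'$. So surgery on $c_1$ along $l_1$, of slope $e/2$ say, turns $X$ into a solid torus around which $\partial P$ winds twice. Filling along $\partial P$ and computing first homology gives $|re-2|=2$, so $e=\pm1$.

This surgery on $c_1\subset S^3$ has cyclic fundamental group and trivial first homology, so it is simply connected. For a nontrivial knot that can happen only for the slopes $\pm1$ \cite[Corollary 2]{CGLS}, so $c_1$ is unknotted. Now $K$ has winding number one in the solid torus exterior of $c_1$, and $r$-surgery on $K$ turns this exterior into a solid torus again. A knot with such a surgery and nonzero winding number is a $0$- or $1$-bridge braid \cite[Theorem 1.1]{G2}. So $K$ is the core, and is trivial.
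\end{rem}

\begin{rem}
The pattern $k=2$ is the case $n=1$ in the proof of \cite[Lemma 6.4]{V1}. One of the graphs there is discarded on the ground that $Q\cap R$ would be a single circle. We could not confirm that step, since the arc $b$ closes up by itself into one of at least two components of $Q\cap R$.
\end{rem}

\section{Counting the surfaces}\label{count}

In this section the tube $N$ is full.

\begin{lem}\label{irred}
If a spanning pants $G$ cuts a block $V$ into two blocks, neither of them a product, then $\partial V$ is incompressible in $V$.
\end{lem}

\begin{proof}
Choose a compressing disk $D$ such that $\partial D$ meets $\partial G$ minimally and $D\cap G$ contains no circles. If $\partial D$ misses $\partial G$, it is parallel to a suture, contrary to Lemma~\ref{basic}(a). Otherwise an outermost arc of $D\cap G$ cuts off a product disk for one of the two blocks, contrary to Lemma~\ref{product}.
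\end{proof}

\begin{lem}\label{three}
A family consisting of $F$ and disjoint spanning pants has at most three parallelism classes in $E$. If $P$ is unknotted, it has only one.
\end{lem}

\begin{proof}
If some member is not parallel to $F$, then $\partial M$ is incompressible by Lemma~\ref{irred}, so $\pi_1(M)$ is not free. This group injects into $\pi_1(H)$, because $H$ is obtained by attaching solid tori along incompressible annuli. So $H$ is not a handlebody.

Suppose that $F$ and three other members are pairwise nonparallel. They cut $E$ into four consecutive blocks $V_1,\dots,V_4$, none a product. By Lemma~\ref{irred}, both $V=V_1\cup V_2$ and $V'=V_3\cup V_4$ have incompressible boundary. The closure of $S^3\setminus V$ is
\[
Z=V'\cup N\cup\bigl(C\cup N(K)\bigr).
\]
The last term is a solid torus attached to $V'$ along a longitudinal annulus, so we may absorb it into $V'$. The other two sutures of $V'$ are incompressible annuli in $Z$ that separate $V'$ from $N$.

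These annuli are boundary incompressible. A boundary compressing disk in $V'$ would compress $\partial V'$. One in $N$ would cross their two cores exactly once in total. That is impossible, since the cores sum to zero in $H_1(N;\Z/2)$: each winds twice around its solid torus if $\Gamma$ is central, and they are parallel if $\Gamma=m$.

A compressing disk for $\partial Z$ can therefore be chosen disjoint from the annuli. It cannot lie in $V'$, whose boundary is incompressible. It cannot lie in $N$, where its boundary would be parallel to a suture. So the closed genus two surface $\partial V=\partial Z$ is incompressible in $S^3$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion is Lemma~\ref{dich}.

Suppose $|\sk(K,r)|\ge2$ and fix any member $P$. By Lemma~\ref{unique}, all other members respect one splitting $\Gamma$ of $P$, and respect no other. By Lemma~\ref{position}(b), the family is meridional if $\Gamma=m$, and is central with link $\Gamma$ otherwise. Conversely, any link as in the definition of a central family is isotopic to a splitting of $P$ that another member respects, hence to $\Gamma$. So the link is unique.

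Put any finite set of members in the position of Lemma~\ref{position}. By Lemma~\ref{three}, their pants and $F$ form at most three parallelism classes. Each class accounts for one member in the central case, and for at most two in the meridional case. This proves (a). If $P$ is unknotted there is only one class, so there are at most two members, and two occur only if $\Gamma=m$. As $P$ was arbitrary, (b) follows from this and Lemma~\ref{dich}.

For (c) and (d), let $P$ be any member, and let $\widehat H$ be $H$ with a $2$-handle added along $K'$. Then $K(r)=N(\widehat P)\cup\widehat H$. Here $N(\widehat P)$ is the twisted $I$-bundle over the Klein bottle, which is Seifert fibered over a disk with two singular fibers of index $2$. The surface $T$ is incompressible in $N(P)$, and $\pi_1(T)$ has index two in the free group $\pi_1(P)$. So, by the loop theorem, $P$ is $\pi_1$-injective exactly when $T$ is incompressible in $H$.

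If $P$ is unknotted and $\pi_1$-injective, then (H) shows that $\widehat H$ is irreducible with incompressible boundary. The same is true of $N(\widehat P)$, and (d) follows.

If $P$ is not $\pi_1$-injective, let $D\subset H$ be a compressing disk for $T$. As $\partial D$ is not parallel to $K'$, it is essential in $\partial H$. So $H$ is a handlebody by Lemma~\ref{dich}. If $D$ separates $H$, replace it by a meridian disk of the solid torus that does not contain $K'$. Cutting $H$ along $D$ now gives a solid torus, with longitude $K'$ by Lemma~\ref{torus}. Hence $X$ is homeomorphic to $N(P)\cup N(D)$, a genus two handlebody with one $2$-handle, and $K$ has tunnel number one.

Moreover, $\widehat H$ is a solid torus. Its meridian is not a fiber of $N(\widehat P)$, for then $K(r)$ would be $\mathbb RP^3\#\mathbb RP^3$, whose first homology is not cyclic. So $K(r)$ is Seifert fibered over $S^2(2,2,n)$ for some $n\ge1$. Such a manifold has finite fundamental group unless its Euler number is zero, in which case it contains a nonseparating horizontal sphere. That is excluded by (G), and (c) follows.
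\end{proof}

\end{document}
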